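# On the Exact Traces of the Quantum Four Bakers' Map Beyond the Log Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The four bakers' map is a reflected version of the quantum baker's map, proposed by Lakshminarayan as a model free of $\log\hbar$ anomalies. Beyond time one, its periodic orbit sum has been derived only for the semiquantum propagators. We prove that the same sum gives the traces of the *exact* propagator, and that it does so well past the log time $\log_2N$, where $N=1/2\pi\hbar$. For every allowed $N$ the error at time $T$ is at most $N^{-1/4}+2^{T/2}/N$ times a power of $\log N$, so the formula holds up to nearly twice the log time. For almost all $N$ it holds up to nearly three times the log time. The proof separates the propagator into a transfer operator and a diffractive corner term, and bounds all orders of diffraction.

## 1 Introduction

A periodic orbit sum expresses the traces of a quantum propagator through classical actions and stabilities. It is derived at fixed time as $\hbar\to0$, but it is used at times that grow as $\hbar$ decreases. The first obstacle is the log time, or Ehrenfest time, when the classical motion has produced structure finer than a Planck cell. For smooth Anosov maps of the torus, Faure [2] proved that the trace formula survives to any multiple of this time if enough higher order corrections are kept. Moy [3] gives a recent account of the smooth theory. A discontinuous map also diffracts, and these results do not apply to it.

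The standard discontinuous example is the quantum baker's map [4,5], whose periodic orbit sum was obtained in [6]. Saraceno and Voros [7] found terms of order $\log\hbar$ in its first traces. Toscano, Vallejos and Saraceno [8] attributed these to boundary paths, computed them up to time three, and conjectured that they occur at all times. Numerical work nevertheless shows good semiclassical accuracy past the log time [9,10,11]. Rigorous work on this map [12,13] concerns eigenfunctions and Weyl laws, and uses propagation only up to the log time.

Lakshminarayan [1] reflected the classical map about its edges to obtain four bakers on a torus, with regular fixed points. He derived a periodic orbit sum without anomalous terms for the *semiquantum* propagators, which quantize the $T$ step classical map, assuming that $2^{T+2}$ divides $N$. For the exact propagator $B$ he evaluated the first trace. The later traces were supported by qualitative arguments and numerical comparison.

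We prove the formula for $B$ itself. Let $\mathcal P_N(T)$ be the periodic orbit sum, eq. (4) below. For every $N$ divisible by four and $1\le T\le3\log_2N$ we show that

$$|\mathrm{Tr}\,B^T-\mathcal P_N(T)|\le C(\log N)^C\left(N^{-1/4}+2^{T/2}N^{-1}\right),\tag{1}$$

with $C$ an absolute constant. For each $0<\delta\le1/4$, and all $N\le X$ apart from $O_\delta(X^{1-\delta})$ exceptions, we also show that

$$|\mathrm{Tr}\,B^T-\mathcal P_N(T)|\le C(\log N)^C\left(N^{-1/4}+2^{T/4}N^{-3/4+\delta}\right).\tag{2}$$

Thus no trace of the exact map is anomalous. The uncorrected sum remains valid when it contains nearly $N^2$ periodic points, and for most $N$ nearly $N^3$. We know of no earlier proof of a trace formula past the log time for a Balazs–Voros type quantization.

Our comparison operator is a version of the transfer operator of Dittes, Doron and Smilansky [10], written in a Fourier basis as by Tanner [11]. Estimating such operators on holomorphic functions goes back to Ruelle [14], and viewing orbit sums as spin chain sums appears in [15]. The new ingredients are an exact formula for the difference from the quantum map and a bound on its repeated insertions.

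Section 2 recalls the classical map. Section 3 decomposes the quantum map, and section 4 estimates the pieces. Section 5 proves eqs. (1) and (2), and section 6 discusses the result. An arithmetic estimate needed for eq. (2) is proved in the Appendix.

## 2 The Classical Map

On the part $|q|<1/4$, $|p|<1/2$ of the unit torus the four bakers' map is $(q,p)\mapsto(2q,p/2)$. On the remainder it acts in the same way about the point $(1/2,1/2)$. Its Lyapunov exponent is $\log2$, so the log time is $\log_2N$.

To a binary string $w=\epsilon_1\ldots\epsilon_t$ we attach its value and its reversed value,

$$\nu=\sum_i\epsilon_i2^{t-i},\qquad\bar\nu=\sum_i\epsilon_i2^{i-1}.\tag{3}$$

A string is *mixed* if it contains both letters, and *constant* otherwise. A mixed string of length $T$ labels four periodic points, one in each baker. Their actions are $\pm S_\nu$, where $S_\nu=\nu\bar\nu/(4(2^T-1))$. The constant strings label the two fixed points. With $\sigma=(-1)^{N/4}$, the periodic orbit sum is

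$$\mathcal P_N(T)=\frac{\sigma^T}{\sinh(\frac T2\log2)}\Big(1+2\sum_w{}'\cos2\pi NS_\nu\Big).\tag{4}$$

A prime always denotes a sum over the mixed strings of the given length. When eight divides $N$, this is the sum of [1].

## 3 Quantum Map

### 3.1 Preliminaries

We write $e(x)=e^{2\pi ix}$, $m=N/2$ and $k=\log_2N$. All times and string lengths are at most $3k$. The letter $C$ denotes absolute constants, and $X\lesssim Y$ means $X\le Ck^CY$. We may assume that $N$ is large.

States are sequences on $\Lambda=\mathbb Z+\frac12$ with $\psi(x+N)=-\psi(x)$. Put

$$K(u)=\frac{\sqrt2\,\sin(\pi u/2)}{\pi u},\qquad K_N(u)=\frac{\sqrt2\,\sin(\pi u/2)}{N\sin(\pi u/N)}.\tag{5}$$

The position representation of the quantum map, eq. (20) of [1], reads

$$B(y,x)=\begin{cases}\sigma K_N(y-2x),&|x|<m/2,\\ \sigma\, e\big(\tfrac{y-x}2\big)K_N(y-2x+m),&|x-m|<m/2.\end{cases}\tag{6}$$

We work with $U=\sigma B^{\mathsf t}$, where $\mathsf t$ denotes the transpose. Then $\mathrm{Tr}\,B^T=\sigma^T\,\mathrm{Tr}\,U^T$.

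On sequences on $\Lambda$ define the involutions

$$(Rf)(x)=f(-x),\qquad(Wf)(x)=e(x/2)f(m-x).$$

We have $W^{\mathsf t}=-W$, and $W$ preserves the interval $I=\Lambda\cap(0,m)$. Conjugation by $W$ exchanges the two lines of eq. (6). On antiperiodic sequences $R$ commutes with $W$ and $U$.

A state with parity $R=\eta$, $\eta=\pm1$, is determined by its values on $I$. On this sector $U$ becomes the operator

$$U_\eta=V+WVW,\qquad V(x,y)=1_{(0,m/2)}(x)\big[K_N(y-2x)+\eta K_N(y+2x)\big]\tag{7}$$

on $\ell^2(I)$, and $\mathrm{Tr}\,U^T=\sum_\eta\mathrm{Tr}\,U_\eta^T$. We now fix $\eta$ and regard $\ell^2(I)$ as a subspace of $\ell^2(\Lambda)$, extending by zero. Indicator functions also denote the corresponding projections.

### 3.2 The Transfer Operator

On $\ell^2(\Lambda)$ let

$$L_0(x,y)=K(y-2x),\qquad L_1=WL_0W,\qquad L=L_0+L_1.$$

We use the bilinear pairing $(f,g)=\sum_xf(x)g(x)$ and the antiperiodic Fourier transform $\hat f(p)=\sum_xf(x)e(px)$. Since $K(u)=\sqrt2\int_{-1/4}^{1/4}e(pu)\,dp$, for $|p|<1/2$ we have

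$$\widehat{Wf}(p)=e(mp)\hat f(-p-\tfrac12),\qquad\widehat{L_\epsilon f}(p)=\frac{\sigma^\epsilon}{\sqrt2}\,e\Big(\frac{\epsilon mp}2\Big)\hat f\Big(\frac p2+\frac{\epsilon\,\mathrm{sgn}\,p}4\Big).\tag{8}$$

Write $L_w=L_{\epsilon_1}\cdots L_{\epsilon_t}$. Iterating eq. (8) gives, for $0<p<1/2$,

$$\widehat{L_wf}(\pm p)=2^{-t/2}\,\omega_w^{\pm1}\,e(\pm px_w)\,\hat f\big(\pm(p_w+2^{-t}p)\big).\tag{9}$$

Here $x_w=m\nu2^{-t}$, $p_w=\bar\nu2^{-t-1}$, and

$$\omega_w=\sigma^{\sum\epsilon_i}\,e\Big(\frac N8\sum_{j<i}\epsilon_i\epsilon_j2^{j-i}\Big)=e\Big(\frac{N\nu\bar\nu}{2^{t+2}}\Big).\tag{10}$$

We split $L^t=F_t+Y_t$. The first part contains the constant strings: $F_0=1$, and $F_t=L_0^t+L_1^t$ for $t\ge1$. The second is $Y_t=\sum'L_w$. Both commute with $W$.

### 3.3 The Corner Operator

The difference between $U_\eta$ and $L$ can be written exactly in terms of decaying exponentials. For $s>0$ and integer $b$ put

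$$h^\pm_{s,b}(x)=e^{-4\pi s|x-b|}\,e(x/2)\,1_{\pm(x-b)>0}.$$

Let $u_s^\pm$ be the sequence of parity $\eta$ that equals $e^{-2\pi sy}e(\pm y/4)$ for $y>0$. We use the following generic symbols:

- $u_s$ stands for $u_s^\pm$ or $Wu_s^\pm$;
- $v_s$ stands for $h^\pm_{s,m/2}$, for $(1-\eta R)h^\pm_{s,0}$, or for the image of one of these under $W$.

**Lemma 1.** *There is a bounded operator $E$ on $\ell^2(\Lambda)$ such that $(L+E)f=U_\eta f$ for all $f\in\ell^2(I)$. It is a sum of at most $C$ terms of the form*

$$f\mapsto\int_0^\infty c(s)\,v_s\,(u_s,f)\,ds,\qquad|c(s)|\le C.$$

*Proof.* By conjugation with $W$ it suffices to represent $V-L_0$ on $\ell^2(I)$. Fix $y\in I$ and put $u=y-2x$. The column $V(\cdot,y)$ is $1_{(0,m/2)}(1+\eta R)$ applied to the sequence $x\mapsto K_N(u)$. Only $|x|<m/2$ enters, and there $|u|<N$. The partial fraction expansion of the cosecant gives

$$\frac\pi{N\sin(\pi u/N)}=\frac1u+2\pi\int_0^\infty\frac{e^{-2\pi s(N-u)}-e^{-2\pi s(N+u)}}{1+e^{-2\pi sN}}\,ds.\tag{11}$$

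The numerator $\sin(\pi u/2)$ is a linear combination of the two products $e(x/2)e(\pm y/4)$. We also have the identities

$$1_{(0,m/2)}(1+\eta R)=1_{x<m/2}-\eta R1_{x<-m/2}-(1-\eta R)1_{x<0},\tag{12}$$

$$1_{(0,m/2)}(1+\eta R)=-1_{x>m/2}+\eta R1_{x>-m/2}+(1-\eta R)1_{x>0}.\tag{13}$$

We treat the three terms of eq. (11) in turn.

For $1/u$ use eq. (12). Subtracting $L_0$ replaces $1_{x<m/2}$ by $-1_{x>m/2}$. On each of the three resulting half lines $u$ has a fixed sign, and we write $1/|u|=2\pi\int_0^\infty e^{-2\pi s|u|}ds$. Here $|u|=y-2x$ for $x<0$, and $|u|=(m-y)+(2x-m)$ for $x>m/2$.

For the term with $N+u=y+2(m-x)$ use eq. (12). For the term with $N-u=(m-y)+(m+2x)$ use eq. (13).

In every case the dependence on $x$ is a bounded multiple of some $v_s$, since $Rh^\pm_{s,-m/2}=-h^\mp_{s,m/2}$. The dependence on $y$ is $e^{-2\pi sy}e(\pm y/4)$ or $e^{-2\pi s(m-y)}e(\pm y/4)$. On $I$ this agrees, up to a sign, with some $u_s$, and we use $u_s$ to extend the kernel to all $y$.

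Each resulting kernel is dominated by $C/(|x-b|+|y-a|)$ with integers $a,b$. It is therefore bounded, by Hilbert's inequality. ∎

Restricting the integrals to $s>s_0$ gives trace class operators. By the same domination these are uniformly bounded and converge strongly to $E$ as $s_0\to0$. This justifies the exchange of traces and integrals in section 5, where each trace contains a factor of finite rank.

## 4 The Semiclassical Traces

### 4.1 Admissible Sequences

Fix an exponent $\gamma$ with $1/4\le\gamma\le1-1/k$. Let $d(z)$ be the distance from $z\in\mathbb C$ to $\frac12\mathbb Z$. For $0<\beta\le1$ consider the chain of rhombi

$$D_\beta=\{z\notin\tfrac12\mathbb Z:\ |\mathrm{Im}\,z|\le\beta\,d(\mathrm{Re}\,z)\}.$$

Let $\Gamma_\beta$ be its upper boundary, from $-1/2$ to $1/2$. We write $\tau=\mathrm{Im}\,\zeta$. On the contours used below $\tau$ is comparable to $d(\zeta)$. Since $\Gamma_1$ meets $D_{1/2}$ only at the vertices, and at a positive angle,

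$$|\sin\pi(z-\zeta)|\ge(d(z)+d(\zeta))/C,\qquad z\in D_{1/2},\ \zeta\in\Gamma_1.\tag{14}$$

We say that $g\in\ell^2(\Lambda)$ has *edge* $b$ and *size* $H$ on $D_\beta$ if $\hat g(p)=e(bp)G(p)$, where $G$ is holomorphic on $D_\beta$ and $|G|\le Hd^{-\gamma}$. The operators $R$ and $W$ preserve size. They change the edge $b$ into $-b$ and $m-b$ respectively.

We call $g$ *admissible* if $g=g_0+g_1+Wg_2$, where $g_1$ has edge $m/2$, while $g_0$ and $g_2$ have edge $0$ and parity $-\eta$. Let $\|g\|_\beta$ be the infimum of the sum of the three sizes on $D_\beta$. It is invariant under $W$, and $\|g\|_{1/2}\le\|g\|_1$.

For $h^\pm_{s,b}$ a geometric sum gives $|G(z)|=1/|2\sinh(2\pi s\mp i\pi(z+\frac12))|$. On $D_1$ this is at most $Ce^{-s}/(s+d(z))$. Hence each $v_s$ is admissible, with $\|v_s\|_1\le Cs^{\gamma-1}e^{-s}$. In particular,

$$\int_0^\infty\phi(s)\|v_s\|_1\,ds\lesssim1,\qquad\text{where }\ \phi(s)=\big(\min(1,s+1/m)\big)^{-\gamma}.\tag{15}$$

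Constant strings are easy to estimate. For these, the map $\zeta\mapsto p_w+2^{-t}\zeta$ contracts the rhombus over $(0,1/2)$ towards one of its real vertices. Let $g$ have edge $b\in[0,m]$ and size one on $D_\beta$. Then eq. (9) gives, on the upper half of $D_\beta$,

$$|\widehat{L_wg}(\zeta)|\le2^{(\gamma-1/2)t}\,d(\zeta)^{-\gamma}e^{-2\pi\tau\Delta},\qquad\Delta=x_w+2^{-t}b\ge0.\tag{16}$$

### 4.2 Sums over Mixed Strings

To record cancellation among strings, define

$$\Sigma_N(M)=\sup\Big|\sum_{w\in\{0,1\}^M}\omega_w\prod_{i=1}^Mf_i(\epsilon_i)\Big|,$$

where the supremum is over all functions $f_i$ with $|f_i|\le1$. We suppose that

$$\Sigma_N(M)\le A\,2^{\kappa M}\quad(0\le M\le3k),\qquad\tfrac12\le\kappa\le1,\quad1\le A\le N^{1/2},\tag{17}$$

and we take $\gamma\le\kappa$. The choice $\kappa=A=1$ is allowed for every $N$.

**Lemma 2.** *Let $G$ be holomorphic on $D_{1/2}$ with $|G|\le d^{-\gamma}$, and let $0\le b\le m$. Let $\zeta\in D_1$, with $0<\mathrm{Re}\,\zeta<1/2$ and $\tau\ge0$. Put $z_w=p_w+2^{-t}\zeta$. Then*

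$$\Big|2^{-t/2}\sum_w{}'\omega_w\,e(\zeta x_w)\,e(bz_w)\,G(z_w)\Big|\lesssim A\,2^{(\kappa-1/2)t}(1+m\tau)^{-\gamma}.$$

*Proof.* Group the mixed strings by the number $l\ge0$ of leading zeros, the length $r\ge1$ of the final run of equal letters, and the last letter. In a nonempty group $l+r\le t$. The free letters are $M=\max(0,t-l-r-2)$ consecutive ones.

Suppose the final run consists of zeros. The other case is its mirror image about $1/4$. With $z_0=3\cdot2^{-r-3}$ we have

$$z_w-z_0=\sum_{j<t-r}(2\epsilon_j-1)2^{j-t-3}+2^{-t}(\zeta-\tfrac14).$$

Since $|\zeta-\frac14|\le\frac14$, the moduli of the terms on the right add up to at most $2^{-r-3}$.

The distance from $z_0$ to the boundary of $D_{1/2}$ is $z_0/\sqrt5$. So the disc about $z_0$ of radius $\frac54\,2^{-r-3}$ lies in $D_{1/2}$, and on it $|G|\le C2^{\gamma r}$. Expand $G$ in its Taylor series at $z_0$ and multiply out the powers of $z_w-z_0$. By Cauchy's estimates, $G(z_w)$ becomes a combination of products $\prod f_i(\epsilon_i)$ with $|f_i|\le1$. The coefficients have absolute sum at most $C2^{\gamma r}\sum_n(4/5)^n$.

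The factor $e(bz_w)$ is a product of the same kind. So is the part of $\omega_w$ that involves the fixed letters, by eq. (10). So is $e(\zeta x_w)$, after we extract the factor belonging to $\epsilon_{l+1}=1$, whose modulus is $e^{-\pi\tau m2^{-l}}$.

By eq. (17) the sum over the group is therefore at most

$$CA\,2^{\kappa(t-l-r)}\,2^{\gamma r}e^{-\pi\tau m2^{-l}}\le CA\,2^{\kappa t}\,2^{-\gamma l}e^{-\pi\tau m2^{-l}}\le CA\,2^{\kappa t}(1+m\tau)^{-\gamma}.$$

There are at most $2t^2$ groups. ∎

Complex conjugation gives the same bound over $(-1/2,0)$. Hence, for admissible $g$, the function $\widehat{Y_tg}$ is holomorphic on $D_1$, and on the upper half of $D_1$

$$|\widehat{Y_tg}(\zeta)|\lesssim A\,2^{(\kappa-1/2)t}(1+m\tau)^{-\gamma}\,\|g\|_{1/2}.\tag{18}$$

### 4.3 Propagation between Corners

The next lemma bounds the amplitude for going from one diffraction to another.

**Lemma 3.** *For admissible $g$,*

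$$|(u_s,Y_tg)|\lesssim A\,2^{(\kappa-1/2)t}N^{-\gamma}\,\phi(s)\|g\|_{1/2},\tag{19}$$

$$|(u_s,F_tg)|\lesssim2^{(\gamma-1/2)t}\,\phi(s)\|g\|_{1/2}.\tag{20}$$

*If $\gamma\le1/2$, the right side of eq. (20) may be multiplied by $(2^t/N)^\gamma$.*

*Proof.* By the symmetry $W$ we may take $u_s=u_s^\pm$. We have

$$(u_s,f)=\int_{-1/2}^{1/2}\hat u_s(-p)\hat f(p)\,dp,$$

$$\hat u_s^\pm(-p)=\frac1{2\sinh\pi(s+i(p\mp\frac14))}+\frac\eta{2\sinh\pi(s-i(p\pm\frac14))}.$$

The only pole above the interval of integration is at $\pm\frac14+is$, and its residue is bounded.

Choose $\beta\in\{\frac14,\frac12\}$ with $|s-\beta/4|\ge1/32$, and move the integral to $\Gamma_\beta$. The singularities at the vertices are integrable, and $\hat u_s(-\zeta)$ is bounded on the new contour. Therefore

$$|(u_s,f)|\le C\,1_{s<1/8}\,|\hat f(\pm\tfrac14+is)|+C\int_{\Gamma_\beta}|\hat f(\zeta)|\,|d\zeta|.\tag{21}$$

For $f=Y_tg$ insert eq. (18). Since $(1+ms)^{-\gamma}\le m^{-\gamma}\phi(s)$, $\phi\ge1$ and $1/(1-\gamma)\le k$, we obtain eq. (19).

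For a constant string $w$, take one of the three components of $g$, with edge $b\in\{0,m/2,m\}$ and size one. Equations (16) and (21) give

$$|(u_s,L_wg)|\lesssim2^{(\gamma-1/2)t}\big[1_{s<1/8}\,e^{-2\pi s\Delta}+(1+\Delta)^{\gamma-1}\big].$$

This proves eq. (20).

For the improvement, suppose first that $w=0^t$ and $b=0$, allowing $t=0$. Then $g$ has parity $-\eta$. So does $L_0^tg$, because $L_0$ commutes with $R$. Since $u_s$ has parity $\eta$, *the pairing vanishes exactly*.

In every other case $\Delta\ge m2^{-t-1}$. Then $e^{-2\pi s\Delta}\le C2^{\gamma t}(1+ms)^{-\gamma}$. For $\gamma\le1/2$ we also have $(1+\Delta)^{\gamma-1}\le C(2^t/N)^\gamma$. Both terms are thus at most $C(2^t/N)^\gamma\phi(s)$. ∎

To close the trace we need a projection onto $\ell^2(I)$ that respects this parity cancellation. We take

$$P=1_I+\eta\,1_{(0,m/2)}R+\eta\,W1_{(0,m/2)}RW.\tag{22}$$

Its range is $\ell^2(I)$, and $P1_I=1_I$. We write $P=1+Q$, so that

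$$Q=Q_0+WQ_0W,\qquad Q_0=-(1-\eta R)1_{x<0}-\eta R1_{x<-m/2}.$$

**Lemma 4.** *If $g$ is admissible on $D_1$, then $QY_tg$ and $QF_tg$ are admissible on $D_{1/2}$, and*

$$\|QY_tg\|_{1/2}\lesssim A\,2^{(\kappa-1/2)t}N^{-\gamma}\|g\|_1,\qquad\|QF_tg\|_{1/2}\lesssim2^{(\gamma-1/2)t}\|g\|_1.$$

*Proof.* By symmetry it suffices to treat $Q_0$. Let $f=Y_tg$ or $F_tg$. By eqs. (18) and (16), $|\hat f|\lesssim Hd^{-\gamma}$ on $\Gamma_1$, where $H$ is the asserted bound.

Let $c\in\{0,-m/2\}$ and $\mathrm{Im}\,z<0$. Summing a geometric series and then moving the contour upwards gives

$$\widehat{1_{x<c}f}(z)=e(cz)\int_{\Gamma_1}\frac{\hat f(\zeta)\,e(-c\zeta)}{2i\sin\pi(z-\zeta)}\,d\zeta.$$

The integral continues holomorphically to $z\in D_{1/2}$. On the contour $|e(-c\zeta)|\le1$. By eq. (14) the integral is therefore

$$\lesssim H\int_{\Gamma_1}\frac{d(\zeta)^{-\gamma}}{d(z)+d(\zeta)}\,|d\zeta|\lesssim Hd(z)^{-\gamma}.$$

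So $1_{x<c}f$ has edge $c$ and size $\lesssim H$. The first term of $Q_0f$ then has edge $0$ and parity $-\eta$, and the second has edge $m/2$. ∎

### 4.4 The Trace of the Transfer Operator

**Lemma 5.** *For $1\le T\le3k$,*

$$|2\,\mathrm{Tr}(1_IL^T)-\sigma^T\mathcal P_N(T)|\lesssim A\,2^{(\kappa-1/2)T}N^{-\gamma}.$$

*Proof.* Put $\lambda=1-2^{-T}$. By the symmetry $W$, each of the two constant strings contributes

$$2^{-T/2}\sum_{x\in I}\frac{\sin\pi\lambda x}{\pi\lambda x}=\frac{2^{-T/2}}{2\lambda}+O(1/N).$$

Here we used $\sum_{j\ge0}\sin((2j+1)\theta)/(2j+1)=\pi/4$ for $0<\theta<\pi$, and Abel summation for the tail.

For a mixed string put $\xi=p_w-\lambda p$. By eq. (9),

$$\mathrm{Tr}(1_IL_w)=2\,\mathrm{Re}\Big[2^{-T/2}\omega_w\int_0^{1/2}e(px_w)\,\frac{e(m\xi)-1}{2i\sin\pi\xi}\,dp\Big].$$

Move the integral to the upper boundary of the rhombus of $D_1$ over $(0,1/2)$. Then move the part containing $e(m\xi)$ to the lower boundary. This crosses a single pole, at $p_*=p_w/\lambda\in(0,1/2)$, and adds $e(p_*x_w)/\lambda$ to the integral. By eq. (10),

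$$\omega_w\,e(p_*x_w)=e\Big(\frac{N\nu\bar\nu}4\Big[\frac1{2^T}+\frac1{2^T(2^T-1)}\Big]\Big)=e(NS_\nu).$$

Since $2\cdot2^{-T/2}/\lambda=1/\sinh(\frac T2\log2)$, the poles and the constant strings together give $\sigma^T\mathcal P_N(T)$.

The two remaining contour integrals are equal after summation over $w$. To see this, let $\tilde w$ be the string with zeros and ones exchanged. Then

$$e(px_w+m\xi)=e(mp_w)\,e(-px_{\tilde w}),\qquad p_w+p_{\tilde w}=\lambda/2,\qquad\omega_{\tilde w}=\omega_w\,e(mp_w-x_{\tilde w}/2).$$

The substitution $p\to\frac12-p$ therefore turns the lower integral for $w$ into the upper integral for $\tilde w$.

At a point $\zeta$ of the upper contour, apply Lemma 2 with $b=0$ and $G(z)=1/\sin\pi(z-\zeta)$. By eq. (14), $|G(z)|\le Cd(\zeta)^{\gamma-1}d(z)^{-\gamma}$. The remainder is thus

$$\lesssim A\,2^{(\kappa-1/2)T}\int_0^{1/4}\tau^{\gamma-1}(1+m\tau)^{-\gamma}\,d\tau\lesssim A\,2^{(\kappa-1/2)T}N^{-\gamma}.\qquad∎$$

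## 5 Periodic Orbit Sum

We can now sum over all numbers of diffractions.

**Theorem.** *Let $N$ be divisible by four and suppose that eq. (17) holds. Then for $1\le T\le3\log_2N$,*

$$|\mathrm{Tr}\,B^T-\mathcal P_N(T)|\lesssim N^{-1/4}+A\,2^{(\kappa-1/2)T}N^{-\kappa}.\tag{23}$$

*Proof.* The operator $L+E$ acts as $U_\eta$ on $\ell^2(I)$, and $P$ is a projection onto this space. Hence

$$\mathrm{Tr}\,U_\eta^T=\mathrm{Tr}\big(P(L+E)^T\big).$$

Expand the power. Put $\gamma_*=\min(\kappa,1-1/k)$, so that $N^{-\gamma_*}\le2N^{-\kappa}$.

First consider the term without $E$. By eq. (22), its sum over $\eta$ is $2\,\mathrm{Tr}(1_IL^T)$. By Lemma 5 with $\gamma=\gamma_*$, this equals $\sigma^T\mathcal P_N(T)$ within the error claimed.

The terms with $j\ge1$ factors $E$ are

$$\mathrm{Tr}(PL^{t_0}EL^{t_1}\cdots EL^{t_j}),\qquad t_0+\dots+t_j=T-j.$$

There are at most $T^j$ of them. By Lemma 1, each is a sum of at most $C^j$ integrals over $s_1,\ldots,s_j$, with densities bounded by $C^j$, of

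$$\Big[(u_{s_j},L^{t_j+t_0}v_{s_1})+(u_{s_j},L^{t_j}QL^{t_0}v_{s_1})\Big]\prod_{i=1}^{j-1}(u_{s_i},L^{t_i}v_{s_{i+1}}).\tag{24}$$

Replace each power $L^t$ in eq. (24) by $F_t+Y_t$. Estimate the $j$ pairings by Lemma 3, and the factor containing $Q$, when present, by Lemma 4. Each variable $s_i$ occurs in one $u$ and one $v$, so its integral is bounded by eq. (15).

What remains is the product of the constants in Lemmas 3 and 4, whose times add up to at most $T$. The exponent $\gamma$ can be chosen separately for each product. There are three cases.

1. *$j\le3$ and some $Y_t$ occurs.* Take $\gamma=\gamma_*$. Since $AN^{-\gamma}\le1$, every factor is $\lesssim2^{(\kappa-1/2)t}$. One factor carries an additional $AN^{-\gamma}$. The product is $\lesssim A2^{(\kappa-1/2)T}N^{-\kappa}$.

2. *$j\le3$ and only the $F_t$ occur.* Take $\gamma=1/4$. By the last statement of Lemma 3, each pairing is $\lesssim2^{-t/4}(2^t/N)^{1/4}=N^{-1/4}$. The factor containing $Q$ is $\lesssim1$. The product is $\lesssim N^{-1/4}$.

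3. *$j\ge4$.* Take $\gamma=1/2$, and use eq. (17) with $\kappa=A=1$. Each pairing, of either kind, is $\lesssim2^{t/2}N^{-1/2}$. The factor containing $Q$ is $\lesssim2^{t/2}$. Since $2^{T/2}\le N^{3/2}$, all these terms together are
$$\lesssim2^{T/2}\sum_{j\ge4}\big(Ck^CN^{-1/2}\big)^j\lesssim N^{-1/2}.$$

The first two cases contain $\lesssim1$ terms. Adding the estimates and multiplying by $\sigma^T$ proves eq. (23). ∎

Taking $\kappa=A=1$ gives eq. (1). For every $N$ divisible by four, the error therefore tends to zero uniformly in

$$1\le T\le2\log_2N-C'\log\log N,$$

where $C'$ is a sufficiently large absolute constant. In particular, at each fixed time the exact trace has neither a logarithmic nor a constant anomalous term.

In the Appendix we show that eq. (17) holds with $\kappa=3/4$ and $A=CN^\delta$ for all but $O_\delta(X^{1-\delta})$ values $N\le X$. This gives eq. (2). For these $N$ the error is $\lesssim N^{-\delta}$ uniformly in

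$$1\le T\le(3-8\delta)\log_2N.$$

## 6 Discussions

The periodic orbit sum of [1] describes the exact dynamics of the four bakers' map. No semiquantum propagator is needed, and no divisibility condition beyond the one that defines the map.

The proof shows where the reflection is used. A wave diffracted onto the stable or unstable manifold of a fixed point could return to its source at no cost in powers of $\hbar$. In the reflected map that amplitude vanishes by parity, as in Lemma 3. Every other closed diffractive path loses a power of $N$. In the usual baker's map the fixed point is itself a corner and produces the anomalous terms of [7,8]. Our theorem makes no claim about that map.

The two time scales have a simple origin. Diffraction changes the sum of $2^T$ terms of size $2^{-T/2}$ by an average relative amount of order $1/N$, up to logarithms. Adding these changes in absolute value gives $2^{T/2}/N$. Cancellation among their phases then provides the third log time.

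We have not shown that either range is sharp. Numerical studies of the usual baker's map suggest that the semiclassical traces break down only at times of order $N^{1/2}$ [10,11]. Such times are beyond the present estimates.

## References

1. A. Lakshminarayan, *Ann. Phys. (N.Y.)* **239** (1995), 272; arXiv:chao-dyn/9503010.
2. F. Faure, *Ann. Inst. Fourier* **57** (2007), 2525; arXiv:nlin/0610004.
3. J. Moy, "A long time Gutzwiller trace formula for perturbations of Schrödinger operators near Anosov energy levels", arXiv:2610.09046.
4. N. L. Balazs and A. Voros, *Ann. Phys. (N.Y.)* **190** (1989), 1.
5. M. Saraceno, *Ann. Phys. (N.Y.)* **199** (1990), 37.
6. A. M. Ozorio de Almeida and M. Saraceno, *Ann. Phys. (N.Y.)* **210** (1991), 1.
7. M. Saraceno and A. Voros, *Physica D* **79** (1994), 206.
8. F. Toscano, R. O. Vallejos and M. Saraceno, *Nonlinearity* **10** (1997), 965; arXiv:chao-dyn/9703005.
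9. P. W. O'Connor, S. Tomsovic and E. J. Heller, *Physica D* **55** (1992), 340.
10. F.-M. Dittes, E. Doron and U. Smilansky, *Phys. Rev. E* **49** (1994), R963.
11. G. Tanner, *J. Phys. A* **32** (1999), 5071; arXiv:nlin/0001024.
12. M. Degli Esposti, S. Nonnenmacher and B. Winn, *Commun. Math. Phys.* **263** (2006), 325.
13. L. Shou, "Eigenstates and spectral projection for quantized baker's map", arXiv:2306.04908.
14. D. Ruelle, *Invent. Math.* **34** (1976), 231.
15. L. Kaplan and E. J. Heller, *Phys. Rev. Lett.* **76** (1996), 1453.
16. H. L. Montgomery and R. C. Vaughan, *Mathematika* **20** (1973), 119.

## Appendix

Fix $0<\delta\le1/4$. We prove that $\Sigma_N(M)\le CN^\delta2^{3M/4}$ for all $M\le3k$, apart from $O_\delta(X^{1-\delta})$ values $N\le X$. By dyadic subdivision it suffices to treat $X/2<N\le X$, with $X$ large. Put $n=N/4$ and $J=X^{2\delta}$.

We use the large sieve inequality [16] in its dual form. If the real numbers $\theta_\alpha$ are separated by at least $\varepsilon$ modulo one, then

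$$\sum_{\nu=0}^{Z-1}\Big|\sum_\alpha c_\alpha e(\nu\theta_\alpha)\Big|^2\le(Z+\varepsilon^{-1})\sum_\alpha|c_\alpha|^2.\tag{25}$$

If $w$ is the concatenation of blocks $w_1,w_2$ of lengths $M_1,M_2$, then eq. (10) gives

$$\omega_w=\omega_{w_1}\omega_{w_2}\,e\big(n\bar\nu_1\nu_2/2^{M_1+M_2}\big).\tag{26}$$

**Short strings.** If $2^M\le J^2$, then $\Sigma_N(M)\le2^M\le J^{1/2}2^{3M/4}$, which suffices.

**Strings with $J^2<2^M\le N^2$.** Suppose that

$$\mathrm{dist}(an/2^M,\mathbb Z)\ge2^{-M/2}/J\qquad\text{for all integers }1\le a<2^{M/2}.\tag{27}$$

Split $w$ into two blocks with $M_1=\lfloor M/2\rfloor$. By eq. (27), the points $n\bar\nu_1/2^M$ are separated by $2^{-M/2}/J$. Cauchy's inequality in $\nu_2$ and eq. (25) give

$$\Sigma_N(M)^2\le2^{M_2}\big(2^{M_2}+J2^{M/2}\big)2^{M_1}\le CJ\,2^{3M/2},$$

as required.

We now count the $n$ for which eq. (27) fails. For such $n$ we have $an=c2^M+r$ with integers $c,r$ and $|r|<2^{M/2}/J\le n$. It follows that $1\le c\le X2^{-M/2}$. For each $M$ there are at most $3X/J$ pairs $(c,r)$.

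Each pair determines the positive integer $an\le X^2$. By the divisor bound it therefore allows $O_\delta(X^{\delta/2})$ values of $n$. Summing over the $O(\log X)$ values of $M$ leaves $O_\delta(X^{1-\delta})$ exceptions.

**Strings with $2k<M\le3k$.** Here no condition on $N$ is needed. Split $w$ into three blocks with $M_2=\lceil k\rceil$ and $M_1,M_3\le M_2$. Then $1/8\le n/2^{M_2}\le1/4$.

The two outer blocks are coupled by the phase

$$e\Big(\frac n{2^{M_2}}\cdot\frac{\bar\nu_1}{2^{M_1}}\cdot\frac{\nu_3}{2^{M_3}}\Big).$$

Its power series separates $w_1$ from $w_3$, at the cost of a factor at most $e^{\pi/2}$. It remains to bound

$$\sum_{w_2}\Big|\sum_{w_1}c_{w_1}\,e\Big(\frac{n\bar\nu_1\nu_2}{2^{M_1+M_2}}\Big)\Big|\;\Big|\sum_{w_3}c'_{w_3}\,e\Big(\frac{n\bar\nu_2\nu_3}{2^{M_2+M_3}}\Big)\Big|,\qquad|c|,|c'|\le1.$$

The points $n\bar\nu_1/2^{M_1+M_2}$ lie in $[0,1/4]$ and are separated by $2^{-M_1}/8$. By eq. (25), the squares of the first inner sum add up to at most $9\cdot2^{M_1+M_2}$. In the same way, those of the second add up to at most $9\cdot2^{M_2+M_3}$. Cauchy's inequality now gives

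$$\Sigma_N(M)\le C\,2^{(M+M_2)/2}\le C\,2^{(M+k)/2}\le C\,2^{3M/4},$$

where the last step uses $M>2k$. This completes the proof of eq. (2). ∎
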